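\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sign sequences and the measure of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a real stationary sequence whose spectral density vanishes outside a set $S$ of normalized measure $\mu\le 1/2$. We prove that the entropy of the signs of $X$ is at most $-\mu\log\mu-(1-\mu)\log(1-\mu)$, and that for every symmetric $S$ this bound is the best possible. A similar sharp bound holds for any number of quantization levels. This determines, for an arbitrary spectrum, the information rate in the oversampling problem of Gilbert and Shamai. We deduce that a power series whose coefficients have a normal sequence of signs is singular on at least one half of its circle of convergence, and that one half is optimal.
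\end{abstract}

\medskip\noindent{\sl Keywords}: Stationary sequence; Entropy; Disconnected spectrum; Oversampling; Random set of uniqueness; Singularities of power series

\section{Introduction}

\noindent{\bf 1.1.} Let $m$ be the Lebesgue measure on $\T=\R/\Z$. By a {\it stationary sequence} we mean a real, strictly stationary random sequence $X=(X_n)_{n\in\Z}$ with $\E X_0^2<\infty$. Its spectral measure $\rho_X$ is defined by
$$
\E X_nX_0=\int_\T e^{2\pi int}\,d\rho_X(t),
$$
and we put
$$
S(X):=\{t\in\T:\ (d\rho_X/dm)(t)>0\}.
$$
The measure $\rho_X$, its singular part included, is carried by a symmetric Borel set of measure $m(S(X))$.

A {\it quantizer} with $q\ge2$ levels is a non-decreasing map $Q:\R\to\{1,\dots,q\}$. We call it {\it regular} if every set $Q^{-1}(j)$ has interior points. The basic example is the sign, with $q=2$. Writing $\Ent$ for the Shannon entropy, we set
$$
h(Q(X)):=\lim_{n\to\infty}\frac1n\Ent\big(Q(X_0),\dots,Q(X_{n-1})\big).
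$$
How large can this entropy be when the spectrum of $X$ has to lie in a given set $S$?

For an arc $S=[-\mu/2,\mu/2]$ the question comes from communication theory. There $X$ is a band-limited signal sampled at $1/\mu$ times the Nyquist rate, and the receiver sees only the signs of the samples. Gilbert \cite{gi} discovered that oversampling allows the signs to carry more than one bit per Nyquist interval. His bound was improved by Shamai:

\medskip\noindent{\bf Theorem A} (\cite{sh}) {\it For every integer $n\ge1$ there is a bounded band-limited random signal such that the signs of its samples, taken at $n$ times the Nyquist rate, carry entropy $\log(n+1)$ per Nyquist interval.}

\medskip
For later work, mostly on noisy channels, see \cite{kl,bdf,dzz}. We have not found the optimal rate in the literature, even for an arc.

\medskip\noindent{\bf 1.2.} For an arc centred at the origin, the bandwidth restricts the number of sign changes, and so it restricts the entropy. This argument is of little use for a disconnected spectrum: a set of tiny measure may be spread over the whole circle.

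Still, Landau's theorem \cite{la} on sampling and interpolation suggests that the measure of the spectrum should be the relevant quantity. Two limiting cases confirm this. If $m(S(X))=0$, then $h(Q(X))=0$, as follows from the theorem of Rokhlin and Sinai \cite{rs}. For uniform quantizers with step $1/k$, Geiger and Koch \cite{gk} proved that the entropy is at most $(m(S(X))+o(1))\log k$ as $k\to\infty$. Sequences which themselves take finitely many values are much more rigid, see \cite{bsw}.

\medskip\noindent{\bf 1.3.} We answer the question for every spectrum and every number of levels. Set
$$
H_q(\mu):=\mu\log\frac{q-1}{\mu}+(1-\mu)\log\frac1{1-\mu},\qquad 0\le\mu\le1-\frac1q,
$$
and $H_q(\mu):=\log q$ for $\mu\ge1-1/q$. This function is continuous, non-decreasing and concave.

\medskip\noindent{\bf Theorem 1} {\it Let $Q$ be a quantizer with $q$ levels.

(i) Every stationary sequence $X$ satisfies
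\begin{equation}\label{main}
h(Q(X))\le H_q\big(m(S(X))\big).
\end{equation}

(ii) Suppose that $Q$ is regular. For every symmetric Borel set $S\subset\T$ and every $\epsilon>0$ there is a stationary sequence $X$, whose spectral measure is absolutely continuous and carried by $S$, such that}
$$
h(Q(X))\ge H_q(m(S))-\epsilon.
$$

Thus the supremum of the entropy depends on $S$ only through its measure. Neither the arithmetic nor the topology of $S$ plays any role. Signs of entropy arbitrarily close to $\log2$ are available exactly when $m(S)\ge1/2$.

In the setting of Theorem A, the optimal rate per Nyquist interval is
$$
nH_2(1/n)=\log n+(n-1)\log\frac n{n-1},\qquad n\ge2.
$$
For $n=2$ this is $\log4$ instead of $\log 3$, and for large $n$ it exceeds $\log(n+1)$ by $1+o(1)$. The same formula holds for every multi-band signal sampled without aliasing, if the Nyquist rate is replaced by the measure of the spectrum.

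Theorem 1 is proved in sec.~3, where we also show that for open $S$ the sequence in (ii) may be taken bounded. In sec.~4 we turn to deterministic sequences, and estimate the measure of the singular set of a power series from the signs of its coefficients.

\section{Lemmas}

Part (i) rests on counting sign patterns in a subspace. This is a familiar way to obstruct low-dimensional approximation, see \cite{afr,ma}. Part (ii) needs more: the sequences with spectrum in $S$ must be in general position with respect to a random set of coordinates.

\medskip\noindent{\bf 2.1. Counting cells}

\medskip
The first lemma is a version of the classical count of cells in a hyperplane arrangement, see \cite{co}.

\begin{lemma}\label{cells}
Let $\tau_1<\dots<\tau_{q-1}$ and $Q(x)=1+\#\{j:\tau_j<x\}$. Let $L\subset\R^n$ be an affine subspace of dimension at most $r$. Then the number of words $(Q(x_1),\dots,Q(x_n))$, $x\in L$, is at most
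$$
\sum_{k\le r}\binom nk(q-1)^k\le e^{nH_q(r/n)}.
$$
\end{lemma}

\noindent{\bf Proof}. Let $C(n,r)$ be the largest number of words produced by $n$ affine functions on an affine space of dimension at most $r$. Each word of the first $n-1$ functions is taken on a convex set. If such a word has $k+1$ continuations, then this set meets at least $k$ of the level sets $x_n=\tau_j$. These level sets are hyperplanes, unless $x_n$ is constant, in which case $k=0$. Hence
$$
C(n,r)\le C(n-1,r)+(q-1)C(n-1,r-1),\qquad C(0,r)=C(n,0)=1.
$$
Induction gives the first bound. The second is the usual estimate of the volume of a Hamming ball.

\medskip
We shall also use Fano's inequality. If $A_j,B_j$, $0\le j<n$, take values in a set of $q$ elements, and the mean of the probabilities $\PP(A_j\ne B_j)$ is at most $\delta$, then
\begin{equation}\label{fano}
\Ent(A_0,\dots,A_{n-1}\,|\,B_0,\dots,B_{n-1})\le nH_q(\delta).
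\end{equation}

\noindent{\bf 2.2. Random sets of uniqueness}

\medskip
For a Borel set $S\subset\T$, let $PW_S\subset l^2(\Z)$ be the space of sequences
$$
f(n)=\int_SF(t)e^{2\pi int}\,dt,\qquad F\in L^2(S),
$$
and let $P_S$ be the orthogonal projection onto it. For $\La\subset\Z$ we write $1_\La$ for the projection onto $l^2(\La)$. A {\it Bernoulli set of density $p$} contains each integer independently with probability $p$.

\medskip\noindent{\bf Definition}: Let $\omega=(\omega_n)_{n\in\Z}$ be independent and identically distributed. A uniformly bounded random operator $A=A(\omega)$ on $l^2(\Z)$ is {\it covariant} if a shift of $\omega$ shifts the matrix $A(n,j)$ along the diagonal. We put $\tr A:=\E A(0,0)$. For a random subspace $\cN$ with covariant orthogonal projection $P_\cN$, we put $\Dim\cN:=\tr P_\cN$.

\medskip
This is the von Neumann dimension. It is additive on orthogonal sums, and it vanishes only if $\cN=\{0\}$ almost surely. We have $\Dim PW_S=m(S)$ and $\Dim l^2(\La)=\PP(0\in\La)$. Stationarity gives $\tr A^*A=\tr AA^*$. Applying this to the partial isometry in the polar decomposition of $AP_\cN$, we get
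\begin{equation}\label{rank}
\Dim\cN=\Dim(\cN\cap\ker A)+\Dim\overline{A\cN}.
\end{equation}

\begin{lemma}\label{uniq}
Let $S\subset\T$ be a Borel set, $\La$ a Bernoulli set of density $p$, and $\cN:=\{f\in PW_S: f|_\La=0\}$.

(i) If $p>m(S)$, then $\cN=\{0\}$ almost surely.

(ii) If $p<m(S)$, then almost surely $P_\cN\delta_n\ne0$ for every $n\notin\La$.
\end{lemma}

The proof combines three known devices. Small translations of the spectrum are borrowed from Amrein and Berthier \cite{ab}. Pairing a threshold phenomenon with the derivative of the rank in $p$ is the scheme used for erasure codes in \cite{ku}. Finally, a Hilbert--Schmidt bound shows that nearly orthonormal vectors span a space of nearly full dimension. Such a bound was set against the measure of the spectrum by Olevskii and Ulanovskii \cite{ou}.

\medskip\noindent{\bf Proof}. Take $\omega_n$ uniform on $[0,1]$ and $\La_p:=\{n:\omega_n\le p\}$. Let $\cN(S,p)$ be the corresponding space and $D(S,p)$ its dimension. Then $D(S,0)=m(S)$. By (\ref{rank}), for $S\subset S'$ and $p<p'$ we have
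\begin{equation}\label{lip}
\begin{split}
0&\le D(S',p)-D(S,p)\le m(S'\setminus S),\\
0&\le D(S,p)-D(S,p')\le p'-p.
\end{split}
\end{equation}

\noindent{\bf 1.} Suppose that $m(S)<p_0<1$ and $D(S,p_0)>0$. Define
$$
S_0:=S,\qquad S_{k+1}:=S_k\cup(S_k+\theta_k),\qquad S^*:=\bigcup_kS_k.
$$
Translation is continuous in $L^1$, so we may choose irrational $\theta_k$ so small that $m(S^*)<p_0$. By (\ref{lip}), for each $p$ the union of the spaces $\cN(S_k,p)$ is almost surely dense in $\cN(S^*,p)$.

\medskip\noindent{\bf 2.} Fix $p<p_0$. Consider the following event: for some $k$ there is $f\in PW_{S_k}$ which vanishes on $\La_p\setminus\{0\}$ and has $f(0)\ne0$. It has positive probability, by step 1 and since $D(S^*,p)>0$.

This event is not affected by a change of one variable $\omega_j$. Indeed, for $j\ne0$ the sequence
$$
f(n)\big(e^{2\pi i\theta_kn}-e^{2\pi i\theta_kj}\big)
$$
lies in $PW_{S_{k+1}}$, vanishes on $(\La_p\cup\{j\})\setminus\{0\}$, and does not vanish at $0$. By the zero--one law, the event has probability one. So the vector $u_n:=P_{\cN(S^*,p)}\delta_n$ is almost surely non-zero for each $n\notin\La_p$.

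\medskip\noindent{\bf 3.} Given $c>0$, let $B:=\{n:\|u_n\|\ge c\}$ and $b:=\PP(0\in B)$. By step 2, $b\to1-p$ as $c\to0$. For small $s>0$ set $\Gamma:=B\cap\La_{p+s}$. Conditionally on $\La_p$, the points of $B$ belong to $\Gamma$ independently, with probability $\kappa:=s/(1-p)$.

The unit vectors $v_n:=u_n/\|u_n\|$, $n\in\Gamma$, lie in $\cN(S^*,p)$ and are orthogonal to $\cN(S^*,p+s)$. Let $G$ be their Gram matrix, extended by zero outside $\Gamma\times\Gamma$. It is covariant, and $\|G\|\le c^{-2}$. Since $\sum_n|\langle v_0,u_n\rangle|^2=1$, we have
$$
\tr G=\kappa b,\qquad \tr G^2\le\kappa b+\kappa^2b/c^2.
$$
By the Cauchy--Schwarz inequality, the closed range of $G$ has dimension at least $(\tr G)^2/\tr G^2$. The closed span of the $v_n$ has the same dimension. Therefore
$$
D(S^*,p)-D(S^*,p+s)\ge\frac{\kappa b}{1+\kappa/c^2}.
$$
Divide by $s$, let $s\to0$ and then $c\to0$. We see that the Lipschitz function $D(S^*,\cdot)$ has derivative at most $-1$ almost everywhere on $(0,p_0)$. Hence $D(S^*,p_0)\le m(S^*)-p_0<0$, which is absurd. This proves (i).

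\medskip\noindent{\bf 4.} Now let $p<m(S)$. A vector in $l^2(\La_p)$ which is orthogonal to $1_{\La_p}PW_S$ lies in $PW_{\T\setminus S}$. It vanishes on a Bernoulli set of density $1-p>m(\T\setminus S)$, so it is zero by (i). Then (\ref{rank}) gives
$$
D(S,p)=m(S)-p.
$$
Let $B:=\{n:P_{\cN(S,p)}\delta_n\ne0\}\subset\Z\setminus\La_p$ and $b:=\PP(0\in B)$. The space $\cN(S,p+s)$ consists of those $f\in\cN(S,p)$ which vanish on $B\cap\La_{p+s}$. For $0<s<m(S)-p$, formula (\ref{rank}) yields
$$
s=D(S,p)-D(S,p+s)\le\frac{bs}{1-p}.
$$
So $b=1-p$, and (ii) follows.

\medskip\noindent{\bf 2.3. Stationary sequences vanishing on a random set}

\medskip
Lemma \ref{uniq} deals with square summable sequences. To pass to stationary ones, we combine it with Lemma \ref{cells}. Denote by
$$
F_n(t):=\frac1n\Big|\sum_{j=0}^{n-1}e^{2\pi ijt}\Big|^2
$$
the Fej\'er kernel.

\begin{lemma}\label{stat}
Let $Y$ be a stationary sequence and $\La$ a Bernoulli set of density $p>m(S(Y))$, defined on the same probability space. If almost surely $Y_n=0$ for all $n\in\La$, then $Y=0$.
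\end{lemma}

\noindent{\bf Proof}. Choose a symmetric open set $U$ carrying $\rho_Y$ and a number $p'$ with $m(U)<p'<p$. After enlarging the probability space, we may write $\La=\La'\cup\La''$, where $\La'$ and $\La''$ are independent Bernoulli sets of densities $p'$ and $s>0$.

The operator $A:=P_{\T\setminus U}+1_{\La'}$ is real, non-negative and covariant. By Lemma \ref{uniq}(i), it is almost surely injective. Let $A_n$ be its compression to $\{0,\dots,n-1\}$. Given $\gamma>0$, let $L_n\subset\R^n$ be spanned by the eigenvectors of $A_n$ with eigenvalues at most $\gamma$. For each such unit eigenvector $v$, Jensen's inequality gives $\langle\gamma(\gamma+A)^{-1}v,v\rangle\ge1/2$. Hence
\begin{equation}\label{small}
\E\dim L_n\le2n\tr\big(\gamma(\gamma+A)^{-1}\big).
\end{equation}
Since $A$ is injective, the trace tends to zero with $\gamma$.

Let $Y^{(n)}:=(Y_0,\dots,Y_{n-1})$, and let $Z$ be its orthogonal projection onto $L_n$. As $Y$ vanishes on $\La'$ and $U$ is open, for fixed $\gamma$ we have
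\begin{equation}\label{near}
\begin{split}
\gamma\,\E\|Y^{(n)}-Z\|^2&\le\E\langle A_nY^{(n)},Y^{(n)}\rangle\\
&=n\int_U(F_n*1_{\T\setminus U})\,d\rho_Y=o(n).
\end{split}
\end{equation}

Suppose that $b:=\PP(|Y_0|>2c)>0$ for some $c>0$. For $x\in\R^n$ put $J(x):=\{j:x_j\notin(-c,c]\}$. With probability at least $b/3$, at least $2bn/3$ coordinates of $Y^{(n)}$ exceed $2c$ in modulus. Also, $Y$ vanishes on $\La''$. So by (\ref{near}), with probability at least $b/3-o(1)$,
\begin{equation}\label{event}
\#J(Z)\ge bn/2\qquad\mbox{and}\qquad\#(J(Z)\cap\La'')\le sbn/4.
\end{equation}

On the other hand, choose $\delta>0$ with $H_3(\delta)<sb/16$. By (\ref{small}), we may fix $\gamma$ so that $\PP(\dim L_n>\delta n)\le b/6$ for all $n$. The space $L_n$ is independent of $\La''$. When $\dim L_n\le\delta n$, Lemma \ref{cells} leaves at most $e^{nH_3(\delta)}$ possibilities for $J(Z)$. By Chernoff's bound, a fixed set of at least $bn/2$ points meets $\La''$ in at most $sbn/4$ points with probability at most $e^{-sbn/16}$. Thus (\ref{event}) has probability at most $b/6+o(1)$. This contradiction proves the lemma.

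\section{Proof of Theorem 1}

{\bf 3.1.} We start with (i). Put $\mu:=m(S(X))$ and $\rho:=\rho_X$, and fix $\delta>0$. Each set $\{x:Q(x)>j\}$ is a half-line, possibly empty or the whole line. So there are numbers $\tau_1<\dots<\tau_{q-1}$, none of them an atom of the law of $X_0$, such that the quantizer $Q'(x):=1+\#\{j:\tau_j<x\}$ satisfies
$$
\PP\big(Q'(X_0)\ne Q(X_0)\big)<\delta.
$$
Choose $\gamma>0$ such that $\PP(\min_j|X_0-\tau_j|\le\gamma)<\delta$.

\medskip\noindent{\bf 3.2.} Take a symmetric compact set $K$ with $m(K)\le\mu$ and $\rho(\T\setminus K)<\delta\gamma^2$. Cover it by a symmetric finite union of open arcs $U$ with $m(U)<\mu+\delta$. Let $L\subset\R^n$ consist of the real vectors in the span of
$$
(e^{2\pi ijk/n})_{0\le j<n},\qquad k/n\in U.
$$
For large $n$ we have $\dim L\le(\mu+\delta)n$. Let $Z$ be the orthogonal projection of $(X_0,\dots,X_{n-1})$ onto $L$. Then
$$
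\E\sum_{j=0}^{n-1}|X_j-Z_j|^2=\int_\T\ \sum_{k/n\in\T\setminus U}F_n(t-k/n)\,d\rho(t).
$$
The integrand never exceeds $n$, and on $K$ it is bounded independently of $n$. So for large $n$ the integral is at most $2\delta\gamma^2n$.

It follows that the mean of the probabilities $\PP(Q(X_j)\ne Q'(Z_j))$ is at most $4\delta$. Lemma \ref{cells} and (\ref{fano}) give
$$
\Ent\big(Q(X_0),\dots,Q(X_{n-1})\big)\le nH_q(\mu+\delta)+nH_q(4\delta).
$$
Letting $n\to\infty$ and then $\delta\to0$, we obtain (\ref{main}).

\medskip\noindent{\bf 3.3.} We turn to (ii), and may assume that $m(S)>0$. Fix $p$ with
$$
0<p<m(S),\qquad p\le1-1/q.
$$
Let $\omega_n,z_n$, $n\in\Z$, be independent random variables. The $z_n$ are standard Gaussian. The $\omega_n$ take the value $0$ with probability $1-p$, and each of the values $1,\dots,q-1$ with probability $p/(q-1)$. Thus
$$
\Ent(\omega_0)=H_q(p),
$$
and $\La:=\{n:\omega_n\ne0\}$ is a Bernoulli set of density $p$. Let $\chi$ be the indicator of the event $0\in\La$.

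The plan is to encode $\omega$ by a sequence $\sigma$ of quantization levels, and then to realize $\sigma$ approximately by a sequence with spectrum in $S$. The encoding labels a cell by the position of its point nearest to a Gaussian vector. For this way of counting cells in finite dimension, see \cite{ks}.

Let ${\mathcal H}$ be the real $L^2$ space of our probability space. The shifts of an element $x\in{\mathcal H}$ form a stationary sequence. Its spectral measure is absolutely continuous, apart from a possible atom at $0$. Let $V\subset{\mathcal H}$ be the spectral subspace of the shift corresponding to $S\setminus\{0\}$. We claim that
\begin{equation}\label{dense}
\chi V\ \mbox{ is dense in }\ \chi{\mathcal H}.
\end{equation}
Indeed, an element of $\chi{\mathcal H}$ orthogonal to $\chi V$ is orthogonal to $V$. So it generates a sequence $Y$ with $m(S(Y))\le1-m(S)<1-p$. This sequence vanishes on $\Z\setminus\La$, and $Y=0$ by Lemma \ref{stat}.

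\medskip\noindent{\bf 3.4.} For a real covariant operator $A=A(\omega)$ put
$$
[A]:=\sum_jA(0,j)z_j\in{\mathcal H}.
$$
Conditionally on $\omega$, this variable is Gaussian with variance $\|A^*\delta_0\|^2$. The sequence it generates has covariances $\E\sum_jA(n+j,0)A(j,0)$, and hence spectral density
$$
\E\Big|\sum_jA(j,0)e^{-2\pi ijt}\Big|^2.
$$
So $[A]\in V$ if the range of $A$ lies in $PW_S$, and $[A]\perp V$ if $P_SA=0$.

Let $\cN:=\{f\in PW_S:f|_\La=0\}$. For $\lambda>0$ define
$$
A_\lambda:=(I+\lambda P_S1_\La P_S)^{-1}P_S,\qquad x^\lambda:=[A_\lambda],\qquad x^\infty:=[P_\cN].
$$
The elements $x^\lambda$ and $x^\infty$ belong to $V$ and have the following properties.

\medskip
(a) $x^\lambda-z_0+\lambda\chi x^\lambda\perp V$. This holds because $P_S(A_\lambda-I+\lambda1_\La A_\lambda)=0$.

\medskip
(b) $x^\lambda\ne0$ almost surely. Indeed, $A_\lambda$ is self-adjoint and injective on $PW_S$, so $A_\lambda^*\delta_0\ne0$.

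\medskip
(c) $x^\lambda\to x^\infty$ in ${\mathcal H}$ as $\lambda\to\infty$, since $A_\lambda\to P_\cN$ strongly and $\|A_\lambda\|\le1$.

\medskip
(d) Almost surely, $x^\infty=0$ if and only if $0\in\La$. This follows from Lemma~\ref{uniq}(ii).

\medskip\noindent{\bf 3.5.} Define $\sigma_0\in\{1,\dots,q\}$ by the rule
$$
\sigma_0:=\left\{\begin{array}{ll}
1,&\mbox{if }\omega_0=0,\ x^\lambda<0,\ \mbox{ or }\ \omega_0=1,\ x^\lambda>0;\\
q,&\mbox{if }\omega_0=0,\ x^\lambda>0,\ \mbox{ or }\ \omega_0=1,\ x^\lambda<0;\\
\omega_0,&\mbox{if }2\le\omega_0\le q-1.
\end{array}\right.
$$
Let $\sigma=(\sigma_n)$ be the sequence of its shifts. We shall prove that for every $\lambda$
\begin{equation}\label{entr}
h(\sigma)\ge H_q(p).
\end{equation}

Introduce the convex $C^1$ functions
$$
\varphi_1(t):=\max(t,0)^2,\qquad\varphi_q(t):=\min(t,0)^2,\qquad\varphi_j(t):=t^2\quad(1<j<q).
$$
Inspecting the cases in the definition of $\sigma_0$, we find that $\varphi'_{\sigma_0}(x^\lambda)=2\chi x^\lambda$. By (a), the element $x^\lambda$ is therefore the unique minimizer on $V$ of the strictly convex functional
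$$
\Phi(x):=\E(x-z_0)^2+\lambda\,\E\varphi_{\sigma_0}(x).
$$

Let ${\mathcal F}$ be the sigma-field generated by all $\sigma_n$ and $z_n$. Conditional expectation with respect to ${\mathcal F}$ commutes with the shift, so it maps $V$ into $V$. By Jensen's inequality, it does not increase $\Phi$. Uniqueness of the minimizer now shows that $x^\lambda$ is ${\mathcal F}$-measurable. But $\sigma_0$ and the sign of $x^\lambda$ determine $\omega_0$. Hence $\omega_0$ is ${\mathcal F}$-measurable.

Consequently, for each $\delta>0$ there is $l$ such that $\omega_0$ coincides, outside an event of probability $\delta$, with a function of $\sigma_{-l},\dots,\sigma_l$ and of the sequence $z$. Since $z$ is independent of $\omega$, inequality (\ref{fano}) gives
$$
nH_q(p)=\Ent(\omega_0,\dots,\omega_{n-1}\,|\,z)\le\Ent(\sigma_{-l},\dots,\sigma_{n-1+l})+nH_q(\delta).
$$
This proves (\ref{entr}).

\medskip\noindent{\bf 3.6.} Fix $\delta>0$, and denote by $I_j$ the interior of $Q^{-1}(j)$. Note that $I_1$ and $I_q$ are half-lines. By (c) and (d), we may fix $\lambda$ so large that
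$$
\PP(0\notin\La,\ x^\lambda x^\infty\le0)<\delta.
$$
This fixes $\sigma$. By (\ref{dense}), there is $y\in V$ with
$$
\PP(0\in\La,\ y\notin I_{\sigma_0})<\delta.
$$
Set $X_0:=y+Cx^\infty\in V$, where $C$ is a large constant. If $0\in\La$, then $X_0=y$. If $0\notin\La$ and $x^\lambda x^\infty>0$, then $y+Cx^\infty$ enters $I_{\sigma_0}$ as $C\to\infty$. So for large $C$
\begin{equation}\label{real}
\PP(X_0\notin I_{\sigma_0})<3\delta.
\end{equation}
Let $X$ be the sequence generated by $X_0$. By (\ref{fano}) and (\ref{entr}),
$$
h(Q(X))\ge H_q(p)-H_q(3\delta).
$$
Here $\delta$ is arbitrary, and $p$ may be taken arbitrarily close to $\min(m(S),1-1/q)$. Theorem 1 is proved.

\medskip\noindent{\bf 3.7.} We record two consequences of the construction.

\medskip\noindent{\bf Remark 1}. If $S$ is open, then $X$ may be taken bounded. Indeed, truncate $X_0$ at a high level and subtract the mean. Then convolve the resulting sequence with a summable kernel whose Fourier transform is even, takes values in $[0,1]$, is supported in $S$, and equals one on a large compact part of $S$. This changes $X_0$ arbitrarily little in ${\mathcal H}$, so (\ref{real}) is preserved.

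\medskip\noindent{\bf Corollary 1} {\it Let $S$ be symmetric, $m(S)>1/2$ and $\delta>0$. There are jointly stationary sequences $X$ and $s$ such that $\rho_X$ is carried by $S$, the $s_n$ are independent fair signs, and $\PP(s_0X_0<2)<\delta$.}

\medskip
To see this, take $q=2$, $p=1/2$, and the quantizer with threshold $0$. By (\ref{entr}), the two-valued stationary sequence $\sigma$ has entropy $\log2$, so its terms are independent and uniformly distributed. It remains to multiply the sequence in (\ref{real}) by a large constant.

\section{Singularities of power series}

{\bf 4.1.} Let $f(z)=\sum_{n\ge0}a_nz^n$ have real coefficients and radius of convergence one. Denote by $\Sigma(f)\subset\T$ the set of all $t$ such that $e^{2\pi it}$ is a singular point of $f$. It is closed and symmetric.

If the moduli $|a_n|$ are fixed first and the signs are then chosen at random, then almost surely $\Sigma(f)=\T$, see \cite{ka}. Suppose instead that the signs are given and the moduli may be adapted to them. The classical tool is then Fabry's theorem: if the sign changes of the non-zero coefficients $a_n$ have density $\Delta$, there is a singular point on the arc $|\arg z|\le\pi\Delta$, see \cite{er}. It locates a singularity, but it does not estimate the measure of $\Sigma(f)$.

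A sequence of signs $(\epsilon_n)_{n\ge0}$ is {\it normal} if for every $L$ each word of length $L$ occurs in it with frequency $2^{-L}$. Almost all sequences are normal.

\medskip\noindent{\bf Theorem 2} {\it Let $(\epsilon_n)$ be a normal sequence of signs.

(i) If $f$ has radius of convergence one and $\epsilon_na_n\ge0$ for all $n$, then
$$
m(\Sigma(f))\ge1/2.
$$

(ii) For every symmetric open set $U\subset\T$ with $m(U)>1/2$ there is a series $g(z)=\sum_{n\ge0}b_nz^n$ such that $\epsilon_nb_n>0$ for all $n$, $|b_n|^{1/n}\to1$, and $\Sigma(g)\subset U$.}

\medskip\noindent{\bf Remark 2}. No regularity of the moduli $|a_n|$ is assumed in (i). Part (ii) shows that the constant $1/2$ cannot be increased, wherever the singular set is placed.

\medskip\noindent{\bf 4.2.} Corollary 1 realizes the prescribed signs with a few errors. The next lemma removes all errors on a finite segment, at a subexponential cost. For a complex measure $\nu$ on $\T$ we write $\hat\nu(n):=\int e^{2\pi int}d\nu(t)$.

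\begin{lemma}\label{exact}
Let $(\epsilon_n)$ be normal, $S$ a symmetric finite union of closed arcs with $m(S)>1/2$, and $\eta,\alpha>0$. For all large $N$ there is a measure $\nu$ supported by $S+[-2\eta,2\eta]$ such that $\hat\nu$ is real, $\|\nu\|\le e^{\alpha N}$, and
$$
\epsilon_n\hat\nu(n)\ge1,\qquad0\le n<N.
$$
\end{lemma}

\noindent{\bf Proof}. Fix a small number $\delta<\min(\eta/2,1/4)$. Below, $C$ and $c$ denote positive constants which do not depend on $N$.

\medskip\noindent{\bf 1.} Let $\kappa$ be a smooth, even, real function which equals one on $S$ and is supported by $S+[-\eta,\eta]$. Let $k$ be the sequence of its Fourier coefficients. For a word $w\in\{\pm1\}^L$ and a real sequence $v$ supported by $[0,L)$, define
$$
\mbox{cost}(w,v):=\#\{0\le n<L:w_nv_n<2\}+\|k*v-v\|_{l^1(\Z)}.
$$
Take $X$ and $s$ from Corollary 1. Since $k*X=X$, the sequence $v=X1_{[0,L)}$ satisfies
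$$
\E\|k*v-v\|_{l^1(\Z)}\le2\,\E|X_0|\sum_j|jk(j)|,
$$
and this bound does not depend on $L$. The word $(s_0,\dots,s_{L-1})$ is uniformly distributed. So we can fix a large $L$, and a sequence $v_w$ for each word $w$, such that the average of $\mbox{cost}(w,v_w)$ over all $2^L$ words is at most $2\delta L$.

By normality, for large $N$ the costs of the words $(\epsilon_j,\dots,\epsilon_{j+L-1})$, $0\le j\le N-L$, add up to at most $3\delta LN$. Hence the sum over some residue class of $j$ modulo $L$ is at most $3\delta N$. The corresponding blocks are disjoint and cover all but $2L$ points of $[0,N)$. Place the appropriate $v_w$ on each block, call the resulting sequence $v$, and put $y:=k*v$.

Then $y$ is the transform of a measure supported by $S+[-\eta,\eta]$, of norm at most $CN$. For large $N$, the inequality $\epsilon_ny(n)\ge1$ holds at all but $4\delta N$ points of $[0,N)$.

\medskip\noindent{\bf 2.} Fix a rational $t_0\in S$ and a phase $\phi$ such that $|\cos(2\pi t_0n+\phi)|\ge c_0>0$ for all $n$. Set
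$$
y_1(n):=y(n)+a\cos(2\pi t_0n+\phi),\qquad0\le a\le1/2.
$$
For each $n$, the values of $a$ with $|y_1(n)|<c_0/(8N)$ have measure at most $1/(4N)$. So we can choose $a$ with $|y_1(n)|\ge c/N$ for all $0\le n<N$. The set
$$
B:=\{0\le n<N:\epsilon_ny_1(n)<0\}
$$
has $r\le4\delta N$ elements.

\medskip\noindent{\bf 3.} We reverse the wrong signs by a multiplier. Put
\begin{align*}
G(x)&:=\prod_{b\in B}\Big(\cos\frac\pi{2N}-\cos\frac{\pi(x-b)}N\Big)\\
&\phantom{:}=\prod_{b\in B}2\sin\frac{\pi(x-b+1/2)}{2N}\,\sin\frac{\pi(x-b-1/2)}{2N}.
\end{align*}
This is the transform of a measure supported by $[-2\delta,2\delta]$, of norm at most $2^r$. At an integer $n\in[0,N)$ it is negative if $n\in B$, and positive otherwise.

Each sine above is at least $|n-b\pm1/2|/N$ in modulus, and the product of the moduli of $r$ distinct half-integers is at least $r!/4^r$. Therefore
$$
|G(n)|\ge\Big(\frac{r!}{(4N)^r}\Big)^2\ge\Big(\frac r{4eN}\Big)^{2r}\ge\Big(\frac\delta e\Big)^{8\delta N},\qquad0\le n<N.
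$$
Define $\nu$ by $\hat\nu:=(N/c)(e/\delta)^{8\delta N}Gy_1$. It has the required support and signs, and
$$
\|\nu\|\le CN^22^{4\delta N}(e/\delta)^{8\delta N}.
$$
If $\delta$ is small enough, this is less than $e^{\alpha N}$ for large $N$.

\medskip\noindent{\bf 4.3. Proof of Theorem 2}

\medskip\noindent{\bf 1.} We first prove (ii). Choose $S$ as in Lemma \ref{exact} and $0<\eta<1$ so that $S+[-4\eta,4\eta]\subset U$. Apply the lemma with $N=2M$, letting $\alpha$ tend to zero slowly. We get measures $\nu_M$, $M\ge M_0$, supported by $S+[-2\eta,2\eta]$, such that
$$
\|\nu_M\|=e^{o(M)},\qquad\epsilon_n\hat\nu_M(n)\ge1\quad(0\le n<2M).
$$
Increasing $M_0$, we may assume that $\sum_{M\ge M_0}\|\nu_M\|e^{-M}\le1/2$. Set
$$
b_n:=\sum_{M\ge M_0}e^{-(n-M)^2/M}\,\hat\nu_M(n),\qquad n\in\Z.
$$

Let $n\ge M_0$. The terms with $2M>n$ have the sign $\epsilon_n$, and the term with $M=n$ has modulus at least one. In the remaining terms $(n-M)^2/M\ge M$, so together they contribute at most $1/2$. Hence
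$$
\epsilon_nb_n\ge1/2,\qquad n\ge M_0.
$$
The sum of the moduli of all terms is $e^{o(n)}$ as $n\to+\infty$. For $n<0$ it is at most $e^{-2|n|}$, since then $(n-M)^2/M\ge M+2|n|$. In particular, $|b_n|^{1/n}\to1$ as $n\to+\infty$.

\medskip\noindent{\bf 2.} Consider the functions
$$
g_M(z):=\sum_{n\in\Z}e^{-(n-M)^2/M}\,\hat\nu_M(n)z^n,
$$
which are analytic for $z\ne0$. Poisson's formula gives
$$
\sum_{n\in\Z}e^{-(n-M)^2/M+nw}=\sqrt{\pi M}\sum_{j\in\Z}e^{M(w_j+w_j^2/4)},\qquad w_j:=w+2\pi ij.
$$
Let $z$ belong to the open set
$$
W:=\{e^{s+2\pi it}:\ |s|<\eta^2,\ \dist(t,\T\setminus U)<\eta\}.
$$
For $u$ in the support of $\nu_M$ we have $\dist(t+u,\Z)\ge\eta$. Taking $w=s+2\pi i(t+u)$ and integrating in $u$, we obtain
$$
|g_M(z)|\le C\sqrt M\,\|\nu_M\|\,e^{(2-\pi^2)\eta^2M}.
$$
So $\sum_Mg_M$ converges uniformly on $W$. On $W\cap\{|z|<1\}$ its sum equals $\sum_{n\in\Z}b_nz^n$, by absolute convergence. The part with $n<0$ is analytic for $|z|>e^{-2}$. Hence $g(z):=\sum_{n\ge0}b_nz^n$ continues analytically to $W$, that is, $\Sigma(g)\subset U$. Changing the first $M_0$ coefficients completes the proof of (ii).

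\medskip\noindent{\bf 3.} To prove (i), suppose that $m(\Sigma(f))<1/2$. Apply (ii) to $U:=\T\setminus\Sigma(f)$. The series
$$
\sum_{n\ge0}a_nb_nz^n
$$
has non-negative coefficients and radius of convergence one. By Pringsheim's theorem, $z=1$ is a singular point. By Hadamard's multiplication theorem, its singular set is contained in $\Sigma(f)+\Sigma(g)$; see \cite{ti} for both results. But $\Sigma(f)$ is symmetric and disjoint from $\Sigma(g)$, so this sum does not contain $0$. This contradiction proves the theorem.

\end{document}
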